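\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\QED}{\begin{flushright}QED\end{flushright}}

\title{A sharp inclusion principle for flows in shape optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\noindent{\bf Abstract.} We study sets whose normal velocity is a curvature term plus a nonlocal term $\lambda|Du|^2$ of Hele-Shaw type. Cardaliaguet and Ley proved that a subsolution stays inside a supersolution if the latter has a strictly larger $\lambda$. We prove the inclusion principle for equal parameters. The distance between the fronts decays at most exponentially, at an explicit rate which is independent of the curvature term and optimal up to a dimensional factor. The principle extends to monotone laws which are locally Lipschitz in $|Du|$, with no growth condition. For each fixed $\lambda>0$ we deduce well-posedness of the level-set formulation, Lipschitz bounds and generic uniqueness. An example shows that uniqueness can fail for a smooth initial set.

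\vspace{3mm}
\noindent{\bf R\'esum\'e.} Nous d\'emontrons le principe d'inclusion de Cardaliaguet et Ley dans le cas de deux vitesses \'egales, avec une minoration exponentielle de la distance entre les fronts. Il en r\'esulte, \`a param\`etre fix\'e, que la formulation par lignes de niveau est bien pos\'ee et que l'unicit\'e est g\'en\'erique. Celle-ci peut \^etre en d\'efaut pour une donn\'ee r\'eguli\`ere.}

\section{Introduction}

Viscosity methods have been applied for more than twenty years to fronts driven by a harmonic function; see for instance \cite{kim03,kim05,cr,cl,tz}. We consider bounded sets $\Omega(t)\subset\R^N$, $N\ge2$, which contain a fixed source $S$ and move with the outward normal velocity
\begin{equation}\label{law}
V=h_\lambda(x,\Omega(t)):=F(\nu_x,H_x)+\lambda|Du(x)|^2 .
\end{equation}
Here $\nu_x$ is the outward unit normal and $H_x$ is the curvature matrix, with the convention that $H_x\le0$ for convex sets. The function $F$ is continuous and nondecreasing in $H_x$, and $u$ solves, with $\Omega=\Omega(t)$,
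\begin{equation}\label{pde}
\Delta u=0\ \text{ in }\Omega\setminus S,\qquad u=g\ \text{ on }\partial S,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}

For $F\equiv-1$, (\ref{law}) is formally the gradient flow of the energy $\mathrm{vol}(\Omega)+\lambda\,\mathrm{cap}(\Omega)$, whose critical points solve the exterior Bernoulli problem. For $F=\mathrm{Tr}\,H$ the volume is replaced by the perimeter. In shape optimization such flows are computed by the level-set method \cite{ajt}: one looks for a function all of whose level sets follow the same law. This makes sense only if two disjoint fronts moving \emph{with the same $\lambda$} never meet.

Cardaliaguet and Ley \cite{cl} introduced a notion of viscosity solution for (\ref{law}), and later proved that the Bernoulli energy does not increase along the flow \cite{cl2}. The main theorem of \cite{cl} says that a subsolution for $h_{\lambda_1}$ stays strictly inside a supersolution for $h_{\lambda_2}$, provided that this is true initially and that $\lambda_1<\lambda_2$. Accordingly, in their generic uniqueness theorem $\lambda$ has to vary together with the initial set. The strict inequality comes from the source, which breaks the translation invariance used in the theories of local \cite{cgg,es} and nonlocal \cite{cmp} curvature flows. Translating a set by a distance $d$ produces an error of order $d\,|Du|^2$, and $|Du|$ is unbounded near reentrant corners.

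In the absence of curvature, such an error can be compensated by a change of the time scale, and more is known. We refer to Cardaliaguet and Rouy \cite{cr} for Hele-Shaw flows, and above all to Turanova and Zhang \cite{tz}. The latter prove an inclusion principle with equal speeds, and generic uniqueness, for signed first order laws $V(x,Du)$ of at most quadratic growth. They allow more general elliptic equations than we do, but no curvature term. A change of time scale multiplies that term too, and it is unbounded. A related problem with curvature was studied by Kim \cite{kim05}, who compares strictly ordered data. To our knowledge, the case $\lambda_1=\lambda_2$ of (\ref{law}) with curvature has remained open.

Our main result (Theorem \ref{main}) settles it for every $F$. Let $\delta(t)$ be the distance between the two fronts, let $m=\max g$, and let $\gamma>0$ be a lower bound for the distance from the outer front to $S$; such a bound exists for all time. If $\lambda_1\le\lambda_2$, then
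\[
\delta(t)\ \ge\ e^{-Ct}\min\Big\{\delta(0),\frac\gamma{8N}\Big\},\qquad C=1728\,N^5\,\frac{\lambda_2m^2}{\gamma^3}.
\]
The estimate even holds for $\lambda_1>\lambda_2$, as long as its right-hand side exceeds $\gamma(\lambda_1/\lambda_2-1)$. It follows that the level-set problem has a unique solution, which for Lipschitz data is Lipschitz in $x$ and locally Lipschitz in $\lambda$.

The reason is that the error described above is dominated by a gain exactly where it is dangerous. Suppose that two nested smooth sets have boundaries at distance $d\le\gamma/(8N)$. Let $p$ and $q$ be the values of $|Du|$ for the inner and the outer set at a pair of closest points. We show that
\begin{equation}\label{key}
q\ \ge\ p+d\,p\Big(\frac p{8Nm}-\frac{4N}\gamma\Big).
\end{equation}
Thus $q\ge p$ when $p$ is large, and $q\ge p-O(d)$ otherwise. The proof uses the sup-convolution over balls of variable radius, which is due to Caffarelli \cite{caf} (see also \cite{cs}). What we add is the choice of the radius: it is an increasing function of the potential of the outer set. The translated interposition surfaces of \cite{cl} do not see the gain in (\ref{key}), so we also need a different construction of test sets.

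The paper is organized as follows. Section 2 contains the definitions and two preliminary lemmas. In Section 3 we prove (\ref{key}), also for sets without any regularity. Section 4 contains the inclusion principle and its consequences. Section 5 shows that the statements are optimal.

\section{Definitions and preliminary results}

\subsection{Definition of the solutions}

We write $B(x,r)$ for the open ball, $d_S$ for the distance to $S$, $S_\gamma=\{d_S\le\gamma\}$, and $\Pi_\nu=I-\nu\otimes\nu$ for a unit vector $\nu$. The symbols $D$ and $D^2$ refer to the space variable. As in \cite{cl}, $S$ is the closure of a nonempty bounded open set of class $C^2$, the function $g$ is positive and $C^{1,\alpha}$, and $\D$ is the family of bounded sets containing $S$ in their interior. We set $m=\max g$.

A \emph{smooth set} is an open set $\Omega\in\D$ with $C^2$ boundary. Its \emph{potential} $u_\Omega$ is the solution of (\ref{pde}), extended by $0$ outside $\Omega$. It is continuous and subharmonic in $\R^N\setminus S$, takes values in $[0,m]$, and is nondecreasing with respect to $\Omega$.

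A \emph{law} is a continuous function $G(x,\nu,A,p)$ of $x\in\R^N$, a unit vector $\nu$, a symmetric matrix $A$ and $p\ge0$, which is nondecreasing in $A$ and in $p$. The speed $h_\lambda$ corresponds to $G=F(\nu,A)+\lambda p^2$.

Let $0<T\le+\infty$. A \emph{tube} is a set $\K\subset[0,T)\times\R^N$ which is bounded on compact time intervals. Its sections are denoted by $\K(t)$. Its closure and the closure of its complement, both relative to $[0,T)\times\R^N$, are denoted by $\overline\K$ and $\widehat\K$. A set $\C\subset[0,T)\times\R^N$ is \emph{left lower semicontinuous} if $\dist(x,\C(s))\to0$ as $s\to t^-$, whenever $(t,x)\in\C$ and $t>0$.

A \emph{regular tube} is a bounded set $\Sigma=\{\Phi>0\}\subset I\times\R^N$, where $I\subset(0,T)$ is an open interval, $\Phi$ is continuous, and $\Phi$ is $C^2$ with $D\Phi\ne0$ near $\{\Phi=0\}$. At a zero of $\Phi$, its normal, velocity and curvature are
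\[
\nu=-\frac{D\Phi}{|D\Phi|},\qquad V=\frac{\partial_t\Phi}{|D\Phi|},\qquad H=\frac{\Pi_\nu D^2\Phi\,\Pi_\nu}{|D\Phi|}.
\]
It is \emph{externally tangent} to $\K$ at $(t,x)\in\overline\K$ if $\Phi(t,x)=0$ and $\Phi\ge0$ on $\overline\K\cap(I\times\R^N)$. It is \emph{internally tangent} at $(t,x)\in\widehat\K$ if $\Phi(t,x)=0$ and $\Phi\le0$ on $\widehat\K\cap(I\times\R^N)$.

\begin{Definition}
Let $\K$ be a tube with $\K(t)\in\D$ for all $t$.
\begin{enumerate}
\item $\K$ is a {\rm subsolution} for $G$ if $\overline\K$ is left lower semicontinuous and
\[
V\le G\big(x,\nu,H,|Du_{\Sigma(t)}(x)|\big)
\]
for each regular tube $\Sigma$ externally tangent to $\K$ at a point $(t,x)$, with $\Sigma(t)\in\D$.
\item $\K$ is a {\rm supersolution} if $\widehat\K$ is left lower semicontinuous and the opposite inequality holds for each internally tangent regular tube with $\Sigma(t)\in\D$.
\item $\K$ is a {\rm solution} if it is both. It has {\rm initial position} $K_0$ if $\overline\K(0)\subset\overline{K_0}$ and $\widehat\K(0)\subset\overline{\R^N\setminus K_0}$.
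\end{enumerate}
\end{Definition}

\begin{Remark}\rm
For $h_\lambda$ this is the definition of \cite{cl}. There, subsolutions are taken to be closed in the proof of the inclusion principle; we make this explicit by putting the conditions on $\overline\K$. Results of \cite{cl} are quoted with the numbering of the arXiv version.
\end{Remark}

\subsection{Two preliminary lemmas}

The first lemma replaces a first contact time by two-sided contacts.

\begin{Lemma}\label{first}
Let $f:[0,T)\to\R$ be lower semicontinuous and left continuous, and let $\omega$ be smooth with $f(0)>\omega(0)$. Assume that $\{f\le\omega\}$ is nonempty, and let $t^*$ be its smallest element. Then there are times $t_k\in(0,t^*)$ tending to $t^*$, and functions $\phi_k$ smooth near $t_k$, such that $f-\phi_k$ has a strict local minimum equal to $0$ at $t_k$, and
\[
f(t_k)\to\omega(t^*),\qquad\phi_k'(t_k)\le\omega'(t_k).
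\]
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{first}.} We have $t^*>0$, and $f(t^*)=\omega(t^*)$ by left continuity. Let $t_k$ minimize $f(t)-\omega(t)+\frac1{k(t^*-t)}$ on $[0,t^*)$. The minimum tends to $0$, while $f-\omega$ has a positive lower bound on each compact subset of $[0,t^*)$. Hence $t_k\to t^*$. Take $\phi_k(t)=\omega(t)-\frac1{k(t^*-t)}-(t-t_k)^2+c_k$ with a suitable constant $c_k$.
\QED

We shall apply it to $f(t)=\dist(\A(t),\B(t))$, where $\A,\B$ are closed and left lower semicontinuous, with nonempty sections, and $\A$ is a tube. This function is lower semicontinuous because the sets are closed. It is then left continuous because they are left lower semicontinuous.

\begin{Lemma}\label{source}
For $\lambda>0$ there is $\gamma_0=\gamma_0(\lambda,F,S,g)>0$ with the following property. If $\K$ is a supersolution for $h_\lambda$, $0<\gamma<\gamma_0$ and $S_\gamma\cap\widehat\K(0)=\emptyset$, then $S_\gamma\cap\widehat\K(t)=\emptyset$ for all $t\in[0,T)$.
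\end{Lemma}

\noindent{\bf Proof of Lemma \ref{source}.} Outside $S$ and close to it, $d_S$ is $C^2$ with bounded Hessian; say $|\Delta d_S|\le c$ with $c>0$. For small $\rho$, the function
\[
(\min g)\,\frac{e^{-c\,d_S}-e^{-c\rho}}{1-e^{-c\rho}}
\]
is subharmonic in $\{0<d_S<\rho\}$, and so lies below the potential of $\{d_S<\rho\}$. On $\partial S_\rho$ the gradient of this potential thus has norm at least $(\min g)\,c/(e^{c\rho}-1)$, while the curvature stays bounded. Therefore $h_\lambda(\cdot,S_\rho)>0$ on $\partial S_\rho$ for all $\rho$ less than some $\gamma_0$.

If the conclusion fails, apply Lemma \ref{first} to $f(t)=\dist(S,\widehat\K(t))$ and $\omega\equiv\gamma$. For large $k$ we have $0<f(t_k)<\gamma_0$, and $\{\phi_k(t)-d_S(x)>0\}$ is a regular tube internally tangent to $\K$ at time $t_k$. Its velocity is $\phi_k'(t_k)\le0$, a contradiction.
\QED

\section{Comparison of potentials at closest points}

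Throughout this section
\[
0<d\le\frac\gamma{8N},\qquad \kappa=1-\frac{4Nd}\gamma\ge\frac12,\qquad \psi(s)=\Big(1-\frac s{2m}\Big)^{-1/N}.
\]
On $[0,m]$ we have $1\le\psi\le2$ and $\psi\psi''=(N+1)(\psi')^2$. We set $a=\psi'(0)=1/(2Nm)$.

\subsection{The case of smooth sets}

\begin{Theorem}\label{twopoint}
Let $\Omega_1,\Omega_2$ be smooth sets with potentials $u_1,u_2$. Assume that $S_\gamma\subset\Omega_2$ and $\Omega_1+B(0,d)\subset\Omega_2$. Then
\begin{equation}\label{tp}
\kappa\,u_1(z)\le u_2(w)
\end{equation}
whenever $w\in\overline{\Omega_2}$, $d_S(w)\ge\gamma/2$ and $|z-w|\le d\,\psi(u_2(w))$.
\end{Theorem}

The second step of the proof is a form of Caffarelli's computation for sup-convolutions \cite{caf}, which we give in full.

\medskip
\noindent{\bf Proof of Theorem \ref{twopoint}.} Set $r=d\,\psi(u_2)$, and let $Q$ be the compact set of pairs $(z,w)$ in the statement. Since $r\le2d\le\gamma/8$, we have $z\notin S$ for such pairs.

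\emph{Step 1: the boundary.} If $w\in\partial\Omega_2$, then $|z-w|\le d$. As $\Omega_1$ is open, $z\notin\Omega_1$, and (\ref{tp}) holds. If $d_S(w)=\gamma/2$, then $u_2$ is harmonic and nonnegative in $B(w,\gamma/2)$. With $\tau=2|z-w|/\gamma\le4d/\gamma$, Harnack's inequality gives
\[
u_2(w)\ge\frac{(1-\tau)^{N-1}}{1+\tau}\,u_2(z)\ge(1-N\tau)\,u_2(z)\ge\kappa\,u_1(z).
\]

\emph{Step 2: the interior.} Suppose that (\ref{tp}) fails somewhere on $Q$, and set $f(z)=\kappa u_1(z)+\eta|z|^2$. For small $\eta>0$, the maximum of $f(z)-u_2(w)$ on $Q$ is attained at a pair $(z_0,w_0)$ with $\kappa u_1(z_0)>u_2(w_0)$. Then $z_0\in\Omega_1\setminus S$ and, by Step 1, $w_0\in\Omega_2$ and $d_S(w_0)>\gamma/2$. Near $z_0$ we have $\Delta f=2N\eta>0$, so $z_0$ is not a local maximum of $f$. Consequently
\[
z_0=w_0+r(w_0)e,\qquad Df(z_0)=Pe,\qquad\text{with }|e|=1,\ P\ge0 .
\]
For $k\in\R$ define
\[
E(w)=\frac{e+k\,\Pi_e(w-w_0)}{|e+k\,\Pi_e(w-w_0)|},\qquad Z(w)=w+r(w)E(w).
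\]
The function $f\circ Z-u_2$ has a local maximum at $w_0$, where all derivatives below are taken. We have $DZ=I+e\otimes Dr+rk\,\Pi_e$, so that $Du_2=P(e+Dr)$. Since $Dr=c\,Du_2$ with $c=d\psi'(u_2)>0$, this reads $(1-cP)Dr=cPe$. Hence $Dr=\beta e$ for some $\beta\in\R$, and $\beta=0$ if $P=0$.

We now choose $k=\beta/r(w_0)$, which gives $DZ=(1+\beta)I$. From $|E|\equiv1$ we get $\langle e,\partial_iE\rangle=0$ and $\langle e,\Delta E\rangle=-(N-1)k^2$. Since $u_2$ is harmonic, $r\Delta r=(N+1)|Dr|^2$. Thus
\[
\langle e,\Delta Z\rangle=\Delta r-(N-1)rk^2=\frac{2\beta^2}r,
\]
and
\[
0\ge\Delta(f\circ Z-u_2)=2N\eta(1+\beta)^2+\frac{2P\beta^2}r .
\]
The first term on the right is positive if $\beta=0$, and the second one is positive if $\beta\neq0$. This is a contradiction.
\QED

\subsection{The case of arbitrary sets}

For a compact set $K\in\D$, choose smooth sets $\Omega_j$ with $\overline{\Omega_{j+1}}\subset\Omega_j$ and $\bigcap_j\Omega_j=K$. For an open set $O\in\D$, choose smooth sets $O_j$ with $\overline{O_j}\subset O_{j+1}$ and $\bigcup_jO_j=O$. We define the monotone limits
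\[
\overline u_K=\lim_ju_{\Omega_j},\qquad\underline u_O=\lim_ju_{O_j}.
\]
They do not depend on the chosen sequences, and $\underline u_O$ is harmonic in $O\setminus S$.

Given a unit vector $\nu$, we write $\sigma(\xi)=-\langle\xi,\nu\rangle$. We consider the following one-sided expansions as $\xi\to0$:
\begin{align}
\overline u_K(x+\xi)&\le p\,\sigma(\xi)^++o(|\xi|),\label{upper}\\
\underline u_O(y+\xi)&\ge q\,\sigma(\xi)-o(|\xi|).\label{lower}
\end{align}

\begin{Theorem}\label{slopes}
Let $K\in\D$ be compact and $O\in\D$ be open, with $S_\gamma\subset O$. Let $x\in K$ and $y\notin O$ satisfy $|x-y|=\dist(K,\R^N\setminus O)=d$, and set $\nu=(y-x)/d$. Then there are $p,q\in[0,+\infty)$ satisfying (\ref{upper}), (\ref{lower}) and (\ref{key}).
\end{Theorem}

\noindent{\bf Proof of Theorem \ref{slopes}.} We have $B(x,d)\subset O$ and $B(y,d)\cap K=\emptyset$, and $d_S>\gamma/2$ on $\overline B(y,2d)$. For each $d'<d$, Theorem \ref{twopoint} applies to $\Omega_j$, $O_j$ and $d'$ when $j$ is large. In the limit,
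\begin{equation}\label{tplim}
\kappa\,\overline u_K(z)\le\underline u_O(w)\quad\text{if }w\in B(x,d)\text{ and }|z-w|<d\,\psi(\underline u_O(w)).
\end{equation}

By the Herglotz representation of nonnegative harmonic functions in a ball \cite{abr}, there is a finite measure $\mu\ge0$ on $\partial B(x,d)$ such that
\[
\underline u_O(w)=\big(d^2-|w-x|^2\big)\int\frac{d\mu(\zeta)}{|w-\zeta|^N}\qquad\text{in }B(x,d).
\]
Set $q_0=2d\int|y-\zeta|^{-N}d\mu(\zeta)\in[0,+\infty]$. For $w=y+\xi$ we have $d^2-|w-x|^2=2d\,\sigma(\xi)-|\xi|^2$. By Fatou's lemma, (\ref{lower}) holds within $B(x,d)$ for every finite $q\in[0,q_0]$. It also holds outside this ball, where $\sigma(\xi)\le|\xi|^2/(2d)$.

\emph{Case $q_0=+\infty$.} For $d'<d$ and large $j$, the subharmonic function $u_{\Omega_j}$ vanishes on $\overline B(y,d')$. It therefore lies below the radial harmonic function of the annulus $\{d'<|z-y|<2d\}$ with boundary values $0$ and $m$. In the limit, $\overline u_K(z)\le p(|z-y|-d)^+$ near $x$ for some finite $p$, which gives (\ref{upper}). It remains to take $q$ large enough for (\ref{key}).

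\emph{Case $q_0<+\infty$.} Take $q=q_0$. For $w=y-s\nu$ with $0<s<d$, and $\zeta\in\partial B(x,d)$, we have $|w-\zeta|\ge s$, hence $|y-\zeta|\le2|w-\zeta|$. Dominated convergence gives
\[
\underline u_O(y-s\nu)=qs+o(s).
\]
Fix $\eta>0$. For small $\xi\ne0$, set
\[
z=x+\xi,\qquad s=\frac{\sigma(\xi)^++\eta|\xi|}{1+adq},\qquad w=y-s\nu .
\]
Then $|z-w|=d-s+\sigma(\xi)+O(|\xi|^2)$ and $d\,\psi(\underline u_O(w))=d+adqs+o(|\xi|)$. The second quantity exceeds the first by at least $\eta|\xi|-o(|\xi|)$. So (\ref{tplim}) applies and gives $\kappa\,\overline u_K(x+\xi)\le qs+o(|\xi|)$. As $\eta$ is arbitrary, (\ref{upper}) holds with
\[
p=\frac q{\kappa(1+adq)} .
\]
In particular $q\ge\kappa p$, and then $q=\kappa p(1+adq)\ge\kappa p+ad\kappa^2p^2$. Since $a\kappa^2\ge1/(8Nm)$, this is (\ref{key}).
\QED

\section{The inclusion principle}

\subsection{Statement of the main theorem. Uniqueness and level-set solutions}

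For a subsolution $\K_1$ and a supersolution $\K_2$ on $[0,T)$, we set
\[
\delta(t)=\dist\big(\overline{\K_1}(t),\widehat{\K_2}(t)\big).
\]
Thus $\delta(t)>0$ if and only if $\overline{\K_1}(t)\cap\widehat{\K_2}(t)=\emptyset$.

\begin{Theorem}[Inclusion principle]\label{main}
Let $\lambda_1\ge0$ and $\lambda_2>0$. Let $\K_1$ be a subsolution for $h_{\lambda_1}$ and $\K_2$ a supersolution for $h_{\lambda_2}$, with $\delta(0)>0$. Then there is $\gamma>0$ such that
\begin{equation}\label{away}
S_\gamma\cap\widehat{\K_2}(t)=\emptyset\qquad\forall t\in[0,T).
\end{equation}
For any such $\gamma$, set
\begin{equation}\label{const}
C=1728\,N^5\,\frac{\lambda_2m^2}{\gamma^3},\qquad\varepsilon=\gamma\Big(\frac{\lambda_1}{\lambda_2}-1\Big)^+ .
\end{equation}
Then
\begin{equation}\label{sep}
\delta(t)\ge e^{-Ct}\min\Big\{\delta(0),\frac\gamma{8N}\Big\}
\end{equation}
at each time $t\in[0,T)$ for which the right-hand side is larger than $\varepsilon$. In particular, if $\lambda_1\le\lambda_2$, then (\ref{sep}) holds and $\overline{\K_1}(t)\cap\widehat{\K_2}(t)=\emptyset$ for all $t\in[0,T)$.
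\end{Theorem}

The remaining case of equal speeds, $\lambda_1=\lambda_2=0$, is local and classical. The form of $h_\lambda$ plays no essential role. Consider the following assumptions on a law $G$.
\begin{itemize}
\item[(A1)] For each $M$ there is $L_M$ such that $G$ is $L_M$-Lipschitz in $p\in[0,M]$, for all $(x,\nu,A)$.
\item[(A2)] There is $\ell\ge0$ such that, for all values of the arguments,
\[
G(x,\nu,A,p)\le G\big(y,\nu,A,(1+\ell|x-y|)p\big)+\ell|x-y|.
\]
\end{itemize}

\begin{Theorem}[General laws]\label{general}
Let $G$ be a law satisfying (A1) and (A2). Let $\K_1$ be a subsolution and $\K_2$ a supersolution for $G$, and assume (\ref{away}). Then (\ref{sep}) holds for all $t\in[0,T)$, with a constant $C$ depending only on $G$, $N$, $m$ and $\gamma$.
\end{Theorem}

\begin{Remark}\rm\ \\
1. Assumption (A2) is automatic if $G$ does not depend on $x$. Nothing is required of the growth of $G$ as $p\to+\infty$.\\
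2. Both assumptions hold for $G=F(\nu,A)+f(x)+b(x)p^k$, where $k\ge1$, the functions $f$ and $b$ are bounded and Lipschitz, and $\inf b>0$.
\end{Remark}

We turn to the consequences for (\ref{law}), with $T=+\infty$ and a \emph{fixed} $\lambda>0$. We say that the solution starting from $K_0$ is unique if all solutions with this initial position have the same closure and the same interior.

\begin{Corollary}[Generic uniqueness]\label{generic}
Let $(K_s)$ be a family in $\D$, indexed by an interval, with $\overline{K_s}\subset{\rm int}\,K_{s'}$ for $s<s'$. Then the solution for $h_\lambda$ starting from $K_s$ is unique, except for at most countably many $s$.
\end{Corollary}

A \emph{level-set solution} for $h_\lambda$ is a continuous function $U:[0,+\infty)\times\R^N\to[0,1]$ such that, for every $s\in(0,1)$, the set $\{U\ge s\}$ is a subsolution and the set $\{U>s\}$ is a supersolution.

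\begin{Theorem}[Level-set solutions]\label{levelset}
Let $U_0:\R^N\to[0,1]$ be continuous, compactly supported, and equal to $1$ near $S$.
\begin{itemize}
\item[(i)] For each $\lambda>0$ there is exactly one level-set solution $U^\lambda$ with $U^\lambda(0,\cdot)=U_0$. It is nondecreasing with respect to $U_0$.
\item[(ii)] For $s\in(0,1)$, each solution $\K$ for $h_\lambda$ with initial position $\{U_0\ge s\}$ satisfies $\{U^\lambda>s\}\subset\K\subset\{U^\lambda\ge s\}$.
\item[(iii)] Let $\lambda_1,\lambda_2>0$, and let $0<\gamma<\gamma_0(\lambda_2,F,S,g)$ be such that $U_0=1$ on $S_\gamma$. If $U_0$ is $L$-Lipschitz with $L\ge8N/\gamma$, then, with $C$ and $\varepsilon$ as in (\ref{const}),
\[
U^{\lambda_1}(t,x)-U^{\lambda_2}(t,y)\le Le^{Ct}\max\{|x-y|,\varepsilon\}\qquad\forall t\ge0,\ x,y\in\R^N.
\]
\end{itemize}
\end{Theorem}

\subsection{Proof of Theorems \ref{main} and \ref{general}}

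Both theorems follow from the next statement.

\begin{Proposition}\label{abstract}
Let $\K_1$ be a subsolution for a law $G_1$, and $\K_2$ a supersolution for a law $G_2$, satisfying (\ref{away}). Let $C,\varepsilon\ge0$ be such that
\begin{equation}\label{structure}
G_1(x,\nu,A,p)-G_2(y,\nu,A,q)\le Cd
\end{equation}
whenever $d=|x-y|\in(\varepsilon,\gamma/(8N))$ and $p,q\ge0$ satisfy (\ref{key}). Then (\ref{sep}) holds at each time for which its right-hand side is larger than $\varepsilon$.
\end{Proposition}

Let $\C\subset[0,T)\times\R^N$ be closed, and let $(t,x)\in\C$ with $t>0$. A triple $(v,n,X)$ with $|n|=1$ is a \emph{jet} of $\C$ at $(t,x)$ if there is a smooth function $\varphi$, vanishing at $(t,x)$ and nonnegative on $\C$ near this point, with
\[
(\partial_t\varphi,-D\varphi,D^2\varphi)(t,x)=(v,n,X).
\]
It is a \emph{limiting jet} if it is the limit of jets $(v_k,n_k,X_k)$ at points $(t_k,x_k)\to(t,x)$ such that, for some $r>0$ independent of $k$,
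\begin{equation}\label{ball}
B(x_k+rn_k,r)\cap\C(t_k)=\emptyset .
\end{equation}
These uniform balls will allow us to pass to the limit in the nonlocal term. We need two lemmas, whose proofs are given in Section \ref{lemmas}.

\begin{Lemma}\label{sums}
Let $\A,\B\subset[0,T)\times\R^N$ be closed, let $J\subset(0,T)$ be an open interval, and let $\chi\in C^2(J\times J)$. Suppose that $|x-y|+\chi(t,s)$ attains its minimum over $(t,x)\in\A$, $(s,y)\in\B$, $t,s\in J$, at a point $(t,x,s,y)$ with $x\ne y$. Set $\nu=(y-x)/|y-x|$. Then there are matrices $X,Y$ with $X+Y\le0$ such that $(\partial_t\chi,\nu,X)$ is a limiting jet of $\A$ at $(t,x)$, and $(\partial_s\chi,-\nu,Y)$ is a limiting jet of $\B$ at $(s,y)$.
\end{Lemma}

\begin{Lemma}\label{ineq}
Let $G$ be a law, and let $p,q\ge0$.
\begin{itemize}
\item[(i)] Let $\K$ be a subsolution, and let $(v,\nu,X)$ be a limiting jet of $\overline\K$ at $(t,x)$, with $x\notin S$. If (\ref{upper}) holds for $K=\overline\K(t)$, then $v\le G(x,\nu,\Pi_\nu X\Pi_\nu,p)$.
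\item[(ii)] Let $\K$ be a supersolution, and let $(v,-\nu,Y)$ be a limiting jet of $\widehat\K$ at $(s,y)$. If $O=\R^N\setminus\widehat\K(s)$ contains $S$ and (\ref{lower}) holds, then $-v\ge G(y,\nu,-\Pi_\nu Y\Pi_\nu,q)$.
\end{itemize}
\end{Lemma}

\noindent{\bf Proof of Proposition \ref{abstract}.} Set $\A=\overline{\K_1}$ and $\B=\widehat{\K_2}$.

\emph{Step 1.} Let $\phi$ be smooth, and suppose that $\delta-\phi$ has a strict local minimum at $\bar t\in(0,T)$, with $\varepsilon<\delta(\bar t)<\gamma/(8N)$. We claim that
\begin{equation}\label{diff}
-\phi'(\bar t)\le C\delta(\bar t).
\end{equation}
Let $J$ be a small open interval around $\bar t$. Let $(t_j,x_j,s_j,y_j)$ minimize
\[
|x-y|+\chi_j(t,s),\qquad\text{where }\chi_j(t,s)=j(t-s)^2-\phi(t),
\]
over $(t,x)\in\A$, $(s,y)\in\B$, $t,s\in\overline J$. The minimum is at most $\delta(\bar t)-\phi(\bar t)$. Hence $t_j-s_j\to0$, and each cluster point $(t,x,t,y)$ satisfies
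\[
\delta(t)-\phi(t)\le|x-y|-\phi(t)\le\delta(\bar t)-\phi(\bar t).
\]
It follows that $t_j,s_j\to\bar t$ and that $d_j:=|x_j-y_j|\to\delta(\bar t)$.

Fix $j$ so large that $t_j,s_j\in J$ and $\varepsilon<d_j<\gamma/(8N)$. By minimality, $d_j=\dist(\A(t_j),\B(s_j))$, and $x_j\notin S$ by (\ref{away}). Theorem \ref{slopes}, applied to $K=\A(t_j)$ and $O=\R^N\setminus\B(s_j)$, provides $p$ and $q$. Lemmas \ref{sums} and \ref{ineq}, together with $X\le-Y$, give
\[
\partial_t\chi_j\le G_1(x_j,\nu,\Pi_\nu X\Pi_\nu,p),\qquad-\partial_s\chi_j\ge G_2(y_j,\nu,\Pi_\nu X\Pi_\nu,q).
\]
We subtract and use (\ref{structure}) to obtain $-\phi'(t_j)\le Cd_j$. Letting $j\to+\infty$ proves (\ref{diff}).

\emph{Step 2.} Let $t_1$ be a time at which the right-hand side of (\ref{sep}) exceeds $\varepsilon$. Take any $C'>C$ and $\omega_0<\min\{\delta(0),\gamma/(8N)\}$ such that $\omega(t)=\omega_0e^{-C't}$ satisfies $\omega(t_1)>\varepsilon$. It suffices to show that $\delta(t_1)>\omega(t_1)$.

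If not, Lemma \ref{first} applies to $f=\delta$, with $t^*\le t_1$. Since $\varepsilon<\omega(t^*)<\gamma/(8N)$, Step 1 applies at $t_k$ for large $k$, and
\[
C'\omega(t_k)\le-\phi_k'(t_k)\le C\delta(t_k).
\]
In the limit $C'\omega(t^*)\le C\omega(t^*)$, which is absurd.
\QED

\noindent{\bf Proof of Theorem \ref{main}.} Since $\delta(0)>0$, the closed set $\widehat{\K_2}(0)$ does not meet $S$, and Lemma \ref{source} gives (\ref{away}). Let us check (\ref{structure}). If $d>\varepsilon$, then $\lambda_1\le\lambda_2(1+d/\gamma)$. Using $q^2\ge p^2+2p(q-p)$ and (\ref{key}), we find
\[
\lambda_1p^2-\lambda_2q^2\le\lambda_2\,d\,p^2\Big(\frac{9N}\gamma-\frac p{4Nm}\Big)\le\lambda_2\,d\;\frac4{27}\Big(\frac{9N}\gamma\Big)^3(4Nm)^2=Cd,
\]
where the second inequality is obtained by maximizing over $p\ge0$.
\QED

\noindent{\bf Proof of Theorem \ref{general}.} We check (\ref{structure}) with $\varepsilon=0$. Set $\tilde p=(1+\ell d)p$, $b=\ell+4N/\gamma$ and $M=8Nmb$. By (\ref{key}),
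\[
q-\tilde p\ge d\,p\Big(\frac p{8Nm}-b\Big).
\]
So either $q\ge\tilde p$, or else $p\le M$, and in that case $q<\tilde p\le M':=(1+\ell\gamma)M$ and $\tilde p-q\le bMd$. In both cases (A2) and (A1) give
\[
G(x,\nu,A,p)\le G(y,\nu,A,\tilde p)+\ell d\le G(y,\nu,A,q)+(\ell+bML_{M'})\,d .
\]
\QED

\subsection{Proofs of Lemmas \ref{sums} and \ref{ineq}}\label{lemmas}

We use the theorem on sums \cite[Theorem 3.2]{cil}, applied to two functions which vanish identically. It then reads as follows. Let $\mathcal O_1,\mathcal O_2\subset\R^{N+1}$ be locally compact. Let $\Psi$ be $C^2$ near $(z_1,z_2)$, with Hessian $\Lambda$ at this point, and suppose that it has a local minimum there relative to $\mathcal O_1\times\mathcal O_2$. Then there are symmetric matrices with ${\rm diag}(M_1,M_2)\le\Lambda+\Lambda^2$, points $z_{i,k}\in\mathcal O_i$ tending to $z_i$, and quadratic polynomials $\varphi_{i,k}$ with the following properties. The polynomial $\varphi_{i,k}$ vanishes at $z_{i,k}$ and is nonnegative on $\mathcal O_i$ near this point. Its gradient and Hessian at $z_{i,k}$ tend to $\nabla_{z_i}\Psi(z_1,z_2)$ and $M_i$.

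\medskip
\noindent{\bf Proof of Lemma \ref{sums}.} Let $r=|x-y|/3$, and let $\A^r,\B^r$ be the closed sets obtained by adding $\{0\}\times\overline B(0,r)$ to $\A,\B$. This lowers the distance between two sections by at most $2r$. Hence the function $\Psi=|x-y|+\chi(t,s)$ has a local minimum on $\A^r\times\B^r$ at $(t,x+r\nu,s,y-r\nu)$, near which it is $C^2$. We apply the theorem on sums at this point. Since $\Lambda(0,\xi,0,\xi)=0$ for every $\xi\in\R^N$, the spatial blocks $X,Y$ of $M_1,M_2$ satisfy $X+Y\le0$.

Divide $\varphi_{1,k}$ by the norm of its spatial gradient at $z_{1,k}$, which tends to $1$. We obtain jets $(v_k,n_k,X_k)$ of $\A^r$, at points $(t_k,x_k')\to(t,x+r\nu)$, which converge to $(\partial_t\chi,\nu,X)$. Let $x_k$ be any point of $\A(t_k)$ with $|x_k-x_k'|\le r$. Then $\varphi_{1,k}(t_k,\cdot)$ has a local minimum on $\overline B(x_k,r)$ at $x_k'$, where its gradient is a positive multiple of $-n_k$. This forces $x_k'=x_k+rn_k$. As $x_k$ was arbitrary, (\ref{ball}) holds. Finally $\A+(0,rn_k)\subset\A^r$, so $(v_k,n_k,X_k)$ is also a jet of $\A$ at $(t_k,x_k)$, and $x_k\to x$. The argument for $\B$ is the same.
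\QED

To prove Lemma \ref{ineq}, we must first turn a jet into a regular tube.

\begin{Lemma}\label{cutoff}
Let $\K$ be a tube, let $\C$ be either $\overline\K$ or $\widehat\K$, and let $(v,n,X)$ be a jet of $\C$ at $(t_0,x_0)$. Assume that $\mathbb B=\overline B(x_0+rn,r)$ meets $\C(t_0)$ only at $x_0$, and that $r\|X\|<1$. Let $W\supset\C(t_0)$ be open, and bounded if $\C=\overline\K$. Then there is a smooth function $\Phi$, defined for $t$ near $t_0$ and equal to a nonzero constant for large $|x|$, such that
\begin{itemize}
\item[(i)] $\Phi\ge0$ on $\C$, and $D\Phi\ne0$ on $\{\Phi=0\}$;
\item[(ii)] $(\Phi,\partial_t\Phi,-D\Phi,D^2\Phi)(t_0,x_0)=(0,v,n,X)$;
\item[(iii)] $\Phi(t_0,\cdot)<0$ on $(\R^N\setminus W)\cup(\mathbb B\setminus\{x_0\})$.
\end{itemize}
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{cutoff}.} Let $\varphi$ be as in the definition of the jet. For $x_0+\xi\in\mathbb B$ we have $\langle\xi,n\rangle\ge|\xi|^2/(2r)$, hence
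\[
\varphi(t_0,x_0+\xi)\le\tfrac12\big(\|X\|-1/r+o(1)\big)|\xi|^2 .
\]
So there is $\eta>0$ with $\overline B(x_0,\eta)\subset W$ such that, for $|t-t_0|\le\eta$ and $|x-x_0|\le\eta$, we have $D\varphi\ne0$, $\varphi\ge0$ on $\C$, and $\varphi(t_0,\cdot)<0$ on $\mathbb B\setminus\{x_0\}$.

The closed sets $E_+=\C(t_0)\setminus B(x_0,\eta/2)$ and $E_-=\mathbb B\cup(\R^N\setminus W)$ are disjoint. One of them is compact, and the other contains a neighborhood of infinity. Choose a smooth function $\beta$ equal to $\pm1$ near $E_\pm$. Choose a smooth function $\theta:\R^N\to[0,1]$, supported in $B(x_0,\eta)$ and equal to $1$ on $B(x_0,\eta/2)$. By Sard's lemma, the function $\beta+\theta\varphi(t_0,\cdot)/(1-\theta)$, defined on $\{\theta<1\}$, has a regular value $c\in(-1,1)$. Set
\[
\Phi=\theta\varphi+(1-\theta)(\beta-c).
\]
Properties (ii) and (iii) are clear. At time $t_0$ we have $D\Phi\ne0$ on $\{\Phi=0\}$: this follows from the choice of $c$ where $\theta<1$, and from $D\Phi=D\varphi$ where $\theta=1$. By compactness it remains true for $t$ near $t_0$. For such $t$ we also have $\C(t)\subset B(x_0,\eta/2)\cup\{\beta=1\}$, because $\C$ is closed and $\K$ is a tube. Hence $\Phi\ge0$ on $\C$.
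\QED

\noindent{\bf Proof of Lemma \ref{ineq}.} We start with (i). Let $(v_k,n_k,X_k)$ be the approximating jets, at the points $(t_k,x_k)$. After decreasing $r$, the ball $\mathbb B_k=\overline B(x_k+rn_k,r)$ meets $\overline\K(t_k)$ only at $x_k$, and $r\|X_k\|<1$. Set $\sigma_k(\xi)=-\langle\xi,n_k\rangle$ and fix $\eta>0$. By (\ref{upper}) we can choose $\rho>0$ such that $\overline B(x,2\rho)\cap S=\emptyset$, $\rho(p+2N\eta)\le\eta r$, and
\[
\overline u_K(x+\xi)<p\,\sigma(\xi)^++\eta\rho/4\qquad\text{for }|\xi|=\rho .
\]
The continuous functions $u_{\Omega_j}$ decrease to $\overline u_K$. By compactness of the sphere, one of them satisfies the same inequality; we fix this $j$. For large $k$ we then have $\overline\K(t_k)\subset\Omega_j$ and
\begin{equation}\label{sphere}
u_{\Omega_j}(x_k+\xi)\le p\,\sigma_k(\xi)^++\eta\rho/2\qquad\text{for }|\xi|=\rho .
\end{equation}
Lemma \ref{cutoff} with $W=\Omega_j$ gives a regular tube $\{\Phi>0\}$, externally tangent to $\K$ at $(t_k,x_k)$. Its section $D_k$ at time $t_k$ is a smooth set contained in $\Omega_j\setminus\mathbb B_k$. In particular $u_{D_k}\le u_{\Omega_j}$.

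Consider the harmonic polynomial
\[
P(\xi)=(p+N\eta)\,\sigma_k+\frac\eta\rho\big(|\xi|^2-N\sigma_k^2\big).
\]
Let $|\xi|\le\rho$ with $x_k+\xi\in\overline{D_k}$, so that $\sigma_k\ge-|\xi|^2/(2r)$. If $\sigma_k\ge0$, then $P\ge p\sigma_k+\eta|\xi|^2/\rho$. If $\sigma_k<0$, then
\[
P\ge\frac\eta\rho|\xi|^2-(p+2N\eta)\frac{|\xi|^2}{2r}\ge\frac\eta{2\rho}|\xi|^2 .
\]
With (\ref{sphere}), this shows that $u_{D_k}\le P(\cdot-x_k)$ on the boundary of $D_k\cap B(x_k,\rho)$, hence inside it. Both functions vanish at $x_k$, so $|Du_{D_k}(x_k)|\le p+N\eta$. Since $\K$ is a subsolution,
\[
v_k\le G(x_k,n_k,\Pi_{n_k}X_k\Pi_{n_k},p+N\eta).
\]
We let $k\to+\infty$, and then $\eta\to0$.

We turn to (ii). Let $(v_k,n_k,Y_k)$ be the approximating jets, at the points $(s_k,y_k)$, so that $n_k\to-\nu$. Define $r$ and $\mathbb B_k=\overline B(y_k+rn_k,r)$ as before, set now $\sigma_k(\xi)=\langle\xi,n_k\rangle$, and fix $\eta>0$. Arguing as above with (\ref{lower}), we find $\rho>0$ and $j$ such that $\overline B(y,2\rho)\cap S=\emptyset$, $q\rho\le2\eta r$ and, for large $k$,
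\[
\overline{O_j}\cap\widehat\K(s_k)=\emptyset,\qquad u_{O_j}(y_k+\xi)\ge q\,\sigma_k(\xi)-\eta\rho\quad\text{for }|\xi|=\rho .
\]
Lemma \ref{cutoff} with $W=\R^N\setminus\overline{O_j}$ gives a regular tube $\{-\Phi>0\}$, internally tangent to $\K$ at $(s_k,y_k)$. Its section $D_k$ at time $s_k$ contains $O_j$ and the interior of $\mathbb B_k$. The harmonic polynomial
\[
P(\xi)=(q-N\eta)\,\sigma_k-\frac\eta\rho\big(|\xi|^2-N\sigma_k^2\big)
\]
satisfies $P\le q\sigma_k-\eta|\xi|^2/\rho$ when $0\le\sigma_k\le\rho$. On $\partial\mathbb B_k$ we have $\sigma_k=|\xi|^2/(2r)$, so this bound is nonpositive there. For $|\xi|=\rho$ it is at most $u_{O_j}(y_k+\xi)\le u_{D_k}(y_k+\xi)$. Hence $P(\cdot-y_k)\le u_{D_k}$ in $\mathbb B_k\cap B(y_k,\rho)$, and $|Du_{D_k}(y_k)|\ge q-N\eta$. Therefore
\[
-v_k\ge G\big(y_k,-n_k,-\Pi_{n_k}Y_k\Pi_{n_k},(q-N\eta)^+\big),
\]
and we conclude as in (i).
\QED

\subsection{Proofs of Corollary \ref{generic} and Theorem \ref{levelset}}

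\noindent{\bf Proof of Corollary \ref{generic}.} Fix a countable basis of open subsets of $[0,+\infty)\times\R^N$. If uniqueness fails for $K_s$, there are two solutions $\K_s,\K_s'$ starting from $K_s$, and an element $B$ of the basis, such that one of the following holds:
\begin{itemize}
\item[(a)] $B$ meets $\K_s$ but not $\K_s'$;
\item[(b)] $B$ is contained in $\K_s$ but not in $\K_s'$.
\end{itemize}
For two such parameters $s<s'$, Theorem \ref{main} gives $\K_s\subset\K'_{s'}$. Hence a given $B$ occurs in (a) for at most one parameter, and likewise in (b).
\QED

For the existence part of Theorem \ref{levelset}, and only there, we use two results of \cite[Propositions 4.2 and 4.4]{cl}. First, for $\lambda>0$ and $K_0\in\D$ there is a closed solution with initial position $K_0$. Second, for locally uniformly bounded sequences, the Kuratowski upper limit of subsolutions is a subsolution; and if the $\K_n$ are supersolutions, so is the complement of the upper limit of the $\widehat{\K_n}$. We use this for limits whose sections belong to $\D$.

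\medskip
\noindent{\bf Proof of Theorem \ref{levelset}.} Let $U,U'$ be level-set solutions with $U(0,\cdot)\le U'(0,\cdot)$. For $0<s<s'<1$, Theorem \ref{main} applied to $\{U\ge s'\}$ and $\{U'>s\}$ shows that $\{U\ge s'\}\cap\{U'\le s\}=\emptyset$. Hence $U\le U'$. This gives uniqueness and monotonicity.

For $s\in(0,1)$, let $\K^s$ be a closed solution with initial position $\{U_0\ge s\}$. By Theorem \ref{main}, $\K^{s'}\cap\widehat{\K^s}=\emptyset$ for $s<s'$. Define
\[
U(t,x)=\sup\big(\{0\}\cup\{s:(t,x)\in\K^s\}\big).
\]
Then
\[
\{U\ge s\}=\bigcap_{s'<s}\K^{s'}\quad(0<s\le1),\qquad\{U\le s\}=\bigcap_{s'>s}\widehat{\K^{s'}}\quad(0\le s<1).
\]
These sets are closed, so $U$ is continuous. Moreover $U(0,\cdot)=U_0$, because $\{U_0>s\}\subset\K^s(0)\subset\{U_0\ge s\}$. For $s\in(0,1)$ both intersections are monotone, hence are Kuratowski limits, and the sets $\{U\ge s\}$ and $\{U>s\}$ lie between two of the $\K^{s'}$. The stability result shows that $U$ is a level-set solution. This proves (i).

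For (ii), compare $\K$ with the supersolutions $\{U^\lambda>s'\}$, $s'<s$, and with the subsolutions $\{U^\lambda\ge s'\}$, $s'>s$.

For (iii), let $U^{\lambda_2}(t,y)<s<s'<U^{\lambda_1}(t,x)$. Take $\K_1=\{U^{\lambda_1}\ge s'\}$ and $\K_2=\{U^{\lambda_2}>s\}$. Lemma \ref{source} gives (\ref{away}). We have $\delta(t)\le|x-y|$ and $\min\{\delta(0),\gamma/(8N)\}\ge(s'-s)/L$. By Theorem \ref{main}, $e^{-Ct}(s'-s)/L\le\max\{|x-y|,\varepsilon\}$, which is the claim.
\QED

\section{Optimality of the results}

One would like to replace the condition $\delta(0)>0$ by a mere inclusion of the initial sets, which would give uniqueness for every initial position. We show that this is false, even for the Bernoulli flow and a smooth initial set.

When $S=\overline B(0,1)$ and $g\equiv1$, the value of $|Du_{B(0,r)}|^2$ on $\partial B(0,r)$ is
\[
k(r)=(r\log r)^{-2}\quad(N=2),\qquad k(r)=\Big(\frac{N-2}{r^{N-1}-r}\Big)^2\quad(N\ge3).
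\]
In both cases $k'<0$, and $k$ maps $(1,+\infty)$ onto $(0,+\infty)$.

\begin{Proposition}\label{counter}
Let $S=\overline B(0,1)$, $g\equiv1$, $F\equiv-1$ and $\lambda>0$. There are a set $K_0\in\D$ with $C^\infty$ boundary, a time $t_0>0$, and two solutions $\K^\pm$ with initial position $K_0$, such that $\K^+(t)\setminus\overline{\K^-}(t)$ has nonempty interior for every $t>t_0$.
\end{Proposition}

\noindent{\bf Proof of Proposition \ref{counter}.} The idea is to let an expanding ball graze a shrinking annulus. Define $r_*$ by $\lambda k(r_*)=2$, and let $r$ solve $r'=\lambda k(r)-1$ with $1<r(0)<r_*$. This function is increasing and strictly concave. It reaches $r_*$ at some time $t_0>0$, and $r'(t_0)=1$. Set
\[
\alpha(t)=r_*+t-t_0,\qquad\beta(t)=r_*+1+t_0-t .
\]
By concavity, $\alpha(t)>r(t)$ for $t\ne t_0$. Let $R$ solve $R'=\lambda k(R)-1$ for $t\ge t_0$, with $R(t_0)=\beta(t_0)$. Define
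\[
\K^-(t)=B(0,r(t))\cup\{\alpha(t)<|x|<\beta(t)\},\qquad
\K^+(t)=\begin{cases}\K^-(t)&\text{if }t\le t_0,\\ B(0,R(t))&\text{if }t>t_0,\end{cases}
\]
and $K_0=\K^-(0)$. For $t>t_0$ we have $R(t)>\max\{r(t),\beta(t)\}$. So we only have to check that $\K^\pm$ are solutions. Both tubes are open, and $\overline{\K^\pm}$ and $\widehat{\K^\pm}$ are left lower semicontinuous.

Let $\Sigma=\{\Phi>0\}$ be tangent to $\K^\pm$ at $(t,x)$. Its normal at this point is radial. It is the outward normal of one of the moving spheres which bound $\K^\pm$ just before time $t$ and reach $x$ at time $t$. Let $v$ be the outward velocity of that sphere. Differentiating $\Phi$ along it, from the left, gives $V\le v$ for an external contact and $V\ge v$ for an internal one.

If the sphere bounds the annulus, then $v=-1\le h_\lambda(x,\Sigma(t))$. For an internal contact equality holds, because the component of $\Sigma(t)$ adjacent to $x$ lies in the annulus, and its potential vanishes.

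If the sphere bounds the ball, of radius $\varrho$, then $v=\lambda k(\varrho)-1$. For an external contact, $\Sigma(t)$ contains the ball, so $v\le h_\lambda(x,\Sigma(t))$. For an internal contact, the components of $\Sigma(t)$ which meet the ball are contained in it, so $v\ge h_\lambda(x,\Sigma(t))$. The required inequalities therefore hold in all cases.
\QED

\begin{Remark}\rm\ \\
1. The set $K_0$ belongs to the strictly increasing family of its parallel sets. So the exceptional set in Corollary \ref{generic} may be nonempty.\\
2. The constant $C$ in (\ref{const}) is optimal up to a factor depending only on $N$. Take $S=\overline B(0,\gamma)$, $g\equiv m$, $\lambda_1=\lambda_2=\lambda$ and $F\equiv-\lambda m^2\gamma^{-2}k(2)$. As in the proof above, $B(0,r(t))$ is a solution if
\[
r'=\lambda m^2\gamma^{-2}\big(k(r/\gamma)-k(2)\big).
\]
Let $\K_1$ be the stationary ball $B(0,2\gamma)$, and let $\K_2$ start from a larger ball. Then (\ref{away}) holds, and $-t^{-1}\log\delta(t)\to|k'(2)|\,\lambda m^2\gamma^{-3}$ as $t\to+\infty$.\\
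3. In (A1), Lipschitz continuity cannot be weakened to H\"older continuity. Take $S=\overline B(0,1)$, $g\equiv1$ and $G={\rm sgn}(p-p_0)|p-p_0|^\theta$, with $p_0^2=k(2)$ and $0<\theta<1$. A ball of initial radius larger than $2$ then reaches the stationary ball $B(0,2)$ in finite time, so that $\delta$ vanishes.
\end{Remark}

\end{document}
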